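\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[]{Chebyshev-type cubature formulas and\\ Nikolskii inequalities\\ on connected compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chebyshev-type cubature formulas, designs, Nikolskii inequalities, Christoffel functions, large sieve inequalities.}

\begin{abstract}
Let $\mu$ be a probability measure on a connected compact set $K\subset\R^d$, and let $B_n$ be the best constant in the Nikolskii inequality
$$\max_{x\in K}|f(x)|^2\le B_n\int_K|f|^2\,d\mu,\qquad \deg f\le n.$$
Under a mild condition on the paths in $K$, we prove that there are constants $c,C>0$ with the following property. If $k\ge2$ and $B_{kn}\le e^{ck}$, then for every $N\ge Ck^{3/2}B_{kn}$ there are points $x_1,\dots,x_N\in K$ such that
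$$\int_K f\,d\mu=\frac1N\sum_{j=1}^N f(x_j),\qquad \deg f\le n.$$
The result applies to arbitrary measures on Lipschitz domains and on star-shaped sets, and to the natural measures on the Koch curve and the Sierpi\'nski gasket. Consequently, for Bernstein--Markov measures on such sets, the least number of nodes has the same growth exponent as $B_n$. The general bound known before is larger by a factor of the order of the dimension of the polynomial space. If the weights are allowed a relative deviation $e^{-k/4}$ from $1/N$, the result holds on every connected compact set, with absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a connected compact set with more than one point, and let $\mu$ be a Borel probability measure on $K$. We write $\Pi_n$ for the space of restrictions to $K$ of real polynomials of total degree at most $n$. The uniform norm on $K$ is $\|\cdot\|$, the norm of $L^p(\mu)$ is $\|\cdot\|_p$, and the inner product of $L^2(\mu)$ is $\langle\cdot,\cdot\rangle$. Let $B_n\in[1,\infty]$ be the least constant in the Nikolskii inequality
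\begin{equation}\label{1-1}
\|f\|^2\le B_n\|f\|_2^2,\qquad f\in\Pi_n.
\end{equation}
Thus $1/B_n$ is the minimum over $K$ of the Christoffel function of $\mu$. An identity
\begin{equation}\label{1-2}
\int_K f\,d\mu=\frac1N\sum_{j=1}^Nf(x_j),\qquad f\in\Pi_n,
\end{equation}
with $x_1,\dots,x_N\in K$ is called a Chebyshev-type cubature formula, or a design, of degree $n$. As in [Ka], nodes may be repeated. We write $\NN_n$ for the least $N$ for which such a formula exists. This paper deals with the following problem.

\vspace{2mm}
{\bf Question:}\ \ {\it How fast does $\NN_n$ grow for a general set $K$ and a general measure $\mu$? In particular, is its growth determined by that of $B_n$?}
\vspace{2mm}

There is a simple reason to expect $B_n$ to appear. In a positive formula of degree $2n$, the weight of a node is at most the value of the Christoffel function there. An equal-weight formula with a node near the minimum of that function therefore needs about $B_n$ nodes. What has to be decided is whether this is the only obstruction.

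The answer is known for some special sets. For Lebesgue measure on an interval, Bernstein found that $\NN_n$ has order $n^2$. Jacobi weights were treated by Kuijlaars [Ku] and Kane [Ka], and doubling weights by Gilboa and Peled [GP], where the history can be found. Korevaar and Meyers [KM] studied a number of multidimensional domains. Their conjecture that $\NN_n$ has order $n^d$ on the sphere $\mathbb S^d$ was proved by Bondarenko, Radchenko and Viazovska [BRV]; see [XX] for recent work on the constant. This theorem was extended to smooth algebraic manifolds by Etayo, Marzo and Ortega-Cerd\`a [EMO], and to doubling weights on spheres, balls and simplexes by Dai and Feng [DF]. For a general path-connected set and a measure of full support, Seymour and Zaslavsky [SZ] proved that $\NN_n$ is finite. To our knowledge, the best general estimate is that of Kane [Ka], which gives
\begin{equation}\label{1-3}
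\NN_n\le B_n\dim\Pi_n .
\end{equation}

The sharp multivariate results above use a partition of $K$ adapted to an explicit metric, together with Marcinkiewicz--Zygmund inequalities for polynomials and their gradients. No suitable metric is known for a general Lipschitz domain or for a fractal, and our argument does not use one. It rests on a large sieve inequality valid for every measure (Lemma 2.1), and on the observation that a connected set contains a sequence of nodes along which real weights can be rounded to integers with an exponentially small error (Lemma 3.1).

To remove this last error we need a little regularity. We call $K$ {\it H\"older connected} if there are $\alpha\in(0,1]$ and $H>0$ such that any two points of $K$ are joined by a path $\gamma:[0,1]\to K$ with $|\gamma(s)-\gamma(t)|\le H|s-t|^\alpha$. Any one of the following conditions will be enough.
\begin{itemize}
\item[(A)] There is an integer $L$ such that any two points of $K$ are joined in $K$ by a polygonal line with at most $L$ segments.
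\item[(B)] $K$ is H\"older connected, and there are $A,a>0$ such that $\|\,|\nabla f|\,\|\le An^a\|f\|$ for all $n$ and all polynomials $f$ of degree at most $n$.
\item[(C)] $K$ is H\"older connected, and there are $A>0$ and $a>d-1$ such that every ball of radius $r>0$ has $\mu$-measure at most $Ar^a$.
\end{itemize}
Conditions (A) and (B) put no restriction on $\mu$. Condition (A) holds for every connected finite union of compact star-shaped sets, and so for the closure of every bounded Lipschitz domain. Condition (C) holds for normalized Lebesgue measure on the closure of any domain of finite inner diameter. It also holds for the normalized Hausdorff measures on the Koch curve, the Sierpi\'nski gasket and the Sierpi\'nski carpet.

Our main result is the following.

\begin{thm}
Assume one of {\rm (A)}, {\rm (B)}, {\rm (C)}. There are $c,C>0$, depending only on $K$ and on the constants in that condition, with the following property. If the integers $n\ge1$ and $k\ge2$ satisfy
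\begin{equation}\label{1-4}
B_{kn}\le e^{ck},
\end{equation}
then a formula \eqref{1-2} exists for every integer $N\ge Ck^{3/2}B_{kn}$. In case {\rm (A)}, $c$ and $C$ depend only on $L$.
\end{thm}

If the weights may differ by an exponentially small amount, then connectedness alone suffices.

\begin{thm}
There is an absolute constant $c>0$ such that the following holds for every connected compact set $K$ and every $\mu$. If \eqref{1-4} is satisfied and $N\ge120\,k^{3/2}B_{kn}$, then there are $x_1,\dots,x_N\in K$ and numbers $\varepsilon_j$ with $|\varepsilon_j|\le e^{-k/4}$ such that
$$\int_Kf\,d\mu=\frac1N\sum_{j=1}^N(1+\varepsilon_j)f(x_j),\qquad f\in\Pi_n.$$
\end{thm}

When $B_n$ grows polynomially, one can take $k$ of order $\log n$. Theorem 1.1 then answers the Question up to a logarithmic factor, as the next two corollaries show. In both we assume one of (A), (B), (C).

\begin{cor}
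If $B_n=O(n^\beta)$, then there is $C>0$ such that a formula \eqref{1-2} exists for all $n\ge2$ and all $N\ge Cn^\beta(\log n)^{\beta+3/2}$. If $B_n$ has exact order $n^\beta$, then
$$C^{-1}n^\beta\le\NN_n\le Cn^\beta(\log n)^{\beta+3/2},\qquad n\ge2.$$
\end{cor}

\begin{cor}
Suppose that $\mu$ is a Bernstein--Markov measure on $K$, that is, $\log B_n=o(n)$. Then
$$\limsup_{n\to\infty}\frac{\log\NN_n}{\log n}=\limsup_{n\to\infty}\frac{\log B_n}{\log n},$$
where the common value may be infinite.
\end{cor}

\begin{rem}
Kane's theorem [Ka] gives a design of every size $N>(\dim\Pi_n-2)\kappa_n$, where
$$\kappa_n=\sup\bigl\{\|f\|/\|f\|_1:\ f\in\Pi_n,\ f\ge0,\ f\ne0\bigr\}.$$
Since $B_{\lfloor n/2\rfloor}\le\kappa_n\le B_n$, this bound has order $n^{\beta+d}$ for a domain in $\R^d$ on which $B_n$ has order $n^\beta$. Corollary 1.3 replaces the factor $n^d$ by a power of $\log n$, and shows that the exponent $\beta$ is optimal. Estimates of $B_n$ for many domains are given in [DP].
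\end{rem}

\begin{rem}
In the special settings of [BRV, DF, EMO, GP], the results of those papers are sharper than ours by a logarithmic factor. The gain here is in generality. We need no smoothness, convexity or symmetry of $K$, and no doubling property of $\mu$. For star-shaped sets the constants are absolute, and in particular they do not depend on $d$.
\end{rem}

Section 2 contains the large sieve inequality and a rounding lemma. Theorem 1.2 is proved in Section 3. In Section 4 we make the weights exactly equal, and prove Theorem 1.1 and its corollaries. Section 5 treats other function spaces and discusses the hypotheses.

\section{Two auxiliary lemmas}

Until the proofs of the corollaries, $n\ge1$ and $k\ge2$ are fixed. We write
$$V=\Pi_n,\qquad B=B_{kn},\qquad\theta=2^k,$$
and we assume that
\begin{equation}\label{2-1}
320\,kB^2\le2^k .
\end{equation}
As $B<\infty$, the space $V$ is Euclidean under $\langle\cdot,\cdot\rangle$. If $\{p_l\}$ is an orthonormal basis of $V$, then $B_n=\max_K\sum_lp_l^2$, and integration gives $\dim V\le B_n$. Some coordinate takes infinitely many values on $K$, so $\dim V\ge n+1$. Also, $\|h\|^2\le B\|h\|\|h\|_1$ for $h\in V$. Hence
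\begin{equation}\label{2-2}
2\le n+1\le\dim V\le B_n\le B,\qquad \|h\|\le B\|h\|_1\quad(h\in V).
\end{equation}
In particular, \eqref{1-4} forces $k\ge c^{-1}\log2$. It follows that, for any given $A,p,\epsilon>0$,
\begin{equation}\label{2-3}
\text{\eqref{1-4} implies }A(kB)^p\le e^{\epsilon k}\text{ if $c=c(A,p,\epsilon)$ is small enough.}
\end{equation}
Thus \eqref{2-1} is a consequence of \eqref{1-4} for a small absolute constant $c$.

The first lemma is a large sieve inequality. It says that points cannot crowd together if each of them carries some information not contained in its predecessors. Its proof combines two familiar facts: the growth of a determinant under rank-one updates, used in a similar way in [CMP], and the formula for the derivative of a Gram determinant with respect to the weight (see, e.g., [BB]).

\begin{lem}
For $1\le i\le m$, let $a_i,b_i\in K$, and let $\lambda_i$ be a linear functional on $V$ with $\lambda_i(f)^2\le2f(a_i)^2+2f(b_i)^2$ for all $f\in V$. Suppose that for each $i$ there is a nonzero $f\in V$ such that
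\begin{equation}\label{2-4}
\lambda_i(f)^2\ge\theta^{-1}\|f\|_2^2+\sum_{l<i}\lambda_l(f)^2 .
\end{equation}
Then $m\le10kB$, and
\begin{equation}\label{2-5}
\sum_{i=1}^m\min\bigl\{|h(a_i)|,|h(b_i)|\bigr\}\le10kB\int_K|h|\,d\mu,\qquad h\in V.
\end{equation}
\end{lem}

\begin{proof}
Assume first that $m\le20kB$. Fix $h\in V$ and $\tau>0$, and set
$$I_\tau=\bigl\{i:\ \min\{|h(a_i)|,|h(b_i)|\}>\tau\bigr\},\qquad g=(2h/\tau)^{k-1}.$$
Define positive semidefinite operators $U$ and $W$ on $V$ by
$$\langle Uf,f\rangle=\theta\sum_{i\in I_\tau}\lambda_i(f)^2,\qquad \langle Wf,f\rangle=\int_Kf^2g^2\,d\mu .$$
We shall prove that
\begin{equation}\label{2-6}
(\log2)\,\#I_\tau\le\log\det(I+U)\le\log\det(I+W)\le B\int_K\log(1+g^2)\,d\mu .
\end{equation}

For the first inequality, add the rank-one terms of $U$ to the identity in increasing order of $i$. The term with index $i$ multiplies the determinant by
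$$1+\max_{f\ne0}\frac{\lambda_i(f)^2}{\theta^{-1}\|f\|_2^2+\sum_{l\in I_\tau,\,l<i}\lambda_l(f)^2},$$
and this is at least $2$ by \eqref{2-4}.

For the second inequality, let $f\in V$. Then $fg\in\Pi_{kn}$, and $g^2\ge4^{k-1}$ at $a_i$ and $b_i$ whenever $i\in I_\tau$. Therefore
$$\langle Uf,f\rangle\le4^{2-k}\theta m\|fg\|^2\le320\,kB^2\,2^{-k}\|fg\|_2^2\le\langle Wf,f\rangle,$$
by \eqref{1-1} and \eqref{2-1}. So $U\le W$, and the determinants compare in the same way.

For the third inequality, let $0\le s\le1$. Take a basis $\{p_l\}$ of $V$ that is orthonormal with respect to $(1+sg^2)\,d\mu$, and put
$$\Phi_s(x)=\sum_lp_l(x)^2=\max_{f\ne0}\frac{f(x)^2}{\int_Kf^2(1+sg^2)\,d\mu}.$$
Applying \eqref{1-1} to both $f$ and $fg$, we get
$$f(x)^2\bigl(1+sg(x)^2\bigr)\le B\int_Kf^2(1+sg^2)\,d\mu,\qquad x\in K.$$
This means that $\Phi_s\le B/(1+sg^2)$ on $K$. Hence
$$\frac{d}{ds}\log\det(I+sW)=\operatorname{tr}\bigl((I+sW)^{-1}W\bigr)=\int_K\Phi_s\,g^2\,d\mu\le B\int_K\frac{g^2}{1+sg^2}\,d\mu .$$
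Integration over $s\in[0,1]$ completes the proof of \eqref{2-6}.

We now integrate \eqref{2-6} over $\tau\in(0,\infty)$. With $p=2k-2$, we have
$$\int_0^\infty\log(1+u^{-p})\,du=\frac{\pi}{\sin(\pi/p)}\le\pi(k-1).$$
By Fubini's theorem, the left side of \eqref{2-5} is
$$\int_0^\infty\#I_\tau\,d\tau\le\frac{2\pi(k-1)}{\log2}\,B\int_K|h|\,d\mu\le10kB\int_K|h|\,d\mu .$$
This proves \eqref{2-5}, and the choice $h=1$ gives $m\le10kB$.

Finally, if $m>20kB$, we could apply what has been proved to the first $\lfloor20kB\rfloor$ functionals. This would give $\lfloor20kB\rfloor\le10kB$, which is false.
\end{proof}

The second lemma collects two known rounding procedures. Part (i) is a theorem of Banaszczyk [Ban] combined with the argument of Lov\'asz, Spencer and Vesztergombi [LSV]. Part (ii) is a randomized form of the nearest plane method; compare Babai [Bab] and Klein [Kl].

\begin{lem}
{\rm (i)} Let $c_1,\dots,c_J\in\R^m$ have Euclidean norm at most $1$, and let $w_1,\dots,w_J\ge0$. There are integers $w_j'\ge0$ such that $|w_j-w_j'|\le1$ and
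$$\Bigl\|\sum_j(w_j-w_j')c_j\Bigr\|_{\ell^\infty}\le8\sqrt{\log(4m)} .$$

{\rm (ii)} Let $v_1,\dots,v_m$ be linearly independent vectors in a Euclidean space such that
$$\operatorname{dist}\bigl(v_i,\operatorname{span}\{v_1,\dots,v_{i-1}\}\bigr)\le\sqrt2,\qquad 2\le i\le m.$$
Let $e_1,\dots,e_m$ be unit vectors in that space, and let $t_1,\dots,t_m\in\R$. There are a real number $r_1$ and integers $r_2,\dots,r_m$ such that $u=\sum_i(r_i-t_i)v_i$ satisfies
$$|u|\le\sqrt{2m},\qquad\max_i|u\cdot e_i|\le2\sqrt{\log(4m)} .$$
\end{lem}

\begin{proof}
(i) Banaszczyk's theorem states that if a convex body $E\subset\R^m$ has standard Gaussian measure at least $1/2$, then any finite family of vectors of Euclidean norm at most $1$ has a signed sum in $5E$. We use it for the cube $E=[-b,b]^m$ with $b=\sqrt{2\log(4m)}$.

After subtracting integer parts, we may assume that $w_j\in[0,1]$ and look for $w_j'\in\{0,1\}$. By continuity, we may also assume that all $w_j$ are multiples of $2^{-p}$ for some $p\ge1$. Apply the theorem to those $c_j$ for which $2^pw_j$ is odd, and add $\pm2^{-p}$ to these $w_j$ according to the signs obtained. The new numbers are multiples of $2^{1-p}$ in $[0,1]$, and $\sum_jw_jc_j$ has changed by at most $5b\,2^{-p}$ in $\ell^\infty$. After $p$ such steps all the numbers are integers, and the total change is at most $5b\le8\sqrt{\log(4m)}$.

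(ii) Let $v_i=v_i^*+\sum_{l<i}\beta_{il}v_l^*$ be the Gram--Schmidt decomposition, so that the $v_l^*$ are orthogonal and $|v_l^*|^2\le2$ for $l\ge2$. For any choice of the $r_i$,
$$u=\sum_l\xi_lv_l^*,\qquad\xi_l=r_l-t_l+\sum_{i>l}\beta_{il}(r_i-t_i).$$
Choose the integers $r_m,r_{m-1},\dots,r_2$ in this order, each by unbiased random rounding. Then $|\xi_l|\le1$, and $\xi_l$ has mean zero given the earlier choices. Choose $r_1\in\R$ so that $\xi_1=0$. We always have $|u|^2\le2m$. By Bessel's inequality, $\sum_{l\ge2}(v_l^*\cdot e_i)^2\le2$. The Azuma--Hoeffding inequality therefore gives
$$\mathbb P\bigl(|u\cdot e_i|>2\sqrt{\log(4m)}\bigr)\le2e^{-\log(4m)}=\frac1{2m}.$$
So all the required bounds hold with probability at least $1/2$.
\end{proof}

\section{Proof of the main result for nearly equal weights}

In this section $K$ is an arbitrary connected compact set. By a {\it configuration} we mean a finite, possibly empty, sum of unit point masses $\delta_x$ with $x\in K$. We set
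\begin{equation}\label{3-1}
\eta=12\,kB^2\,2^{-k/2}.
\end{equation}
Both theorems depend on the next lemma, which completes any sufficiently sparse configuration to a very accurate equal-weight formula.

\begin{lem}
Let $\sigma$ be a configuration such that $\int h\,d\sigma\le A\int h\,d\mu$ for all nonnegative $h\in V$. For every integer $N\ge A+120\,k^{3/2}B$ there is a configuration $\nu$ such that $\sigma+\nu$ has total mass $N$ and
\begin{equation}\label{3-2}
\Bigl|N\int_Kf\,d\mu-\int_Kf\,d(\sigma+\nu)\Bigr|\le\eta\|f\|_2,\qquad f\in V.
\end{equation}
Moreover,
\begin{equation}\label{3-3}
\|f\|^2\le2\int_Kf^2\,d\nu,\qquad f\in V.
\end{equation}
\end{lem}

We postpone its proof and first derive Theorem 1.2.

\begin{proof}[Proof of Theorem 1.2]
By \eqref{2-3}, we can choose the absolute constant $c$ so that \eqref{2-1} holds and $2\eta\le e^{-k/4}$. Apply Lemma 3.1 with $\sigma=0$ and $A=0$, and write $\nu=\sum_{j=1}^N\delta_{x_j}$. By \eqref{3-2} and \eqref{3-3},
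$$\Bigl|N\int_Kf\,d\mu-\sum_{j=1}^Nf(x_j)\Bigr|\le2\eta\Bigl(\sum_{j=1}^Nf(x_j)^2\Bigr)^{1/2},\qquad f\in V.$$
By the Riesz representation theorem, the functional on the left has the form $\sum_j\varepsilon_jf(x_j)$ with $(\sum_j\varepsilon_j^2)^{1/2}\le2\eta$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma 3.1]
We begin by selecting a sequence of nodes. Let $y_1\in K$ be arbitrary. If $i\ge2$ and $y_1,\dots,y_{i-1}$ have been chosen, put
$$\Lambda_i(x)=\max_{f\in V\setminus\{0\}}\frac{f(x)^2}{\theta^{-1}\|f\|_2^2+\sum_{l<i}f(y_l)^2},\qquad x\in K.$$
This function is continuous, and $\Lambda_i(y_1)<1$. If $\Lambda_i\le1$ on $K$, we stop. Otherwise, since $K$ is connected, we can choose $y_i\in K$ with
\begin{equation}\label{3-4}
\Lambda_i(y_i)=1 .
\end{equation}
The exact equality matters. The inequality $\Lambda_i(y_i)\ge1$ will give the large sieve estimate, while $\Lambda_i(y_i)\le1$ will allow us to round.

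Lemma 2.1 applies with $\lambda_i(f)=f(y_i)$ and $a_i=b_i=y_i$; for $i=1$, take $f=1$ in \eqref{2-4}. Hence the process stops with $m\le10kB$ points, and
\begin{equation}\label{3-5}
\sum_{i=1}^m|h(y_i)|\le10kB\|h\|_1,\qquad h\in V.
\end{equation}
By \eqref{2-1}, $\log(4m)\le k$. Define an inner product on $V$ by
$$Q(f,g)=\theta^{-1}\langle f,g\rangle+\sum_{i=1}^mf(y_i)g(y_i).$$
The stopping rule says that
\begin{equation}\label{3-6}
\|f\|^2\le Q(f,f),\qquad f\in V.
\end{equation}

Next, we construct a positive formula in which every $y_i$ has weight at least $R=12\sqrt k$. As in [NPW] and [DW], we obtain this lower bound by subtracting the prescribed weights from the integral and checking that the remaining functional is positive. Set
$$\ell(f)=N\int_Kf\,d\mu-\int_Kf\,d\sigma-R\sum_{i=1}^mf(y_i),\qquad f\in V.$$
By \eqref{3-5} and the assumption on $N$, we have $\ell(h)\ge0$ for every nonnegative $h\in V$. The convex cone in $V^*$ generated by the point evaluations is closed, because $K$ is compact and $1\in V$. By the separation theorem it contains $\ell$. Carath\'eodory's theorem now gives $z_1,\dots,z_J\in K$ and $w_j\ge0$, with $J\le\dim V\le B$, such that
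\begin{equation}\label{3-7}
N\int_Kf\,d\mu=\int_Kf\,d\sigma+\sum_{j=1}^Jw_jf(z_j)+R\sum_{i=1}^mf(y_i),\qquad f\in V.
\end{equation}

We now round the weights $w_j$. Let $G_j\in V$ be defined by $f(z_j)=Q(G_j,f)$ for all $f\in V$. By \eqref{3-6}, $Q(G_j,G_j)\le1$. Consequently the vector $c_j=(G_j(y_i))_{i=1}^m$ has Euclidean norm at most $1$, and
$$\Bigl|f(z_j)-\sum_{i=1}^mG_j(y_i)f(y_i)\Bigr|=\theta^{-1}|\langle G_j,f\rangle|\le\theta^{-1/2}\|f\|_2 .$$
Let $w_j'$ be the nonnegative integers given by Lemma 2.2 (i), and put
$$t_i=R+\sum_j(w_j-w_j')G_j(y_i).$$
Then $t_i\ge R-8\sqrt k=4\sqrt k$, and
\begin{equation}\label{3-8}
\Bigl|\sum_j(w_j-w_j')f(z_j)-\sum_i(t_i-R)f(y_i)\Bigr|\le B\theta^{-1/2}\|f\|_2 .
\end{equation}

It remains to round the $t_i$. Let $\phi_i\in V$ satisfy $\langle\phi_i,f\rangle=f(y_i)$ for all $f\in V$. In the Euclidean space $\R^m\oplus V$, let $e_1,\dots,e_m$ be the standard basis of the first summand, and set
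$$v_i=e_i\oplus\theta^{1/2}\phi_i .$$
By Sylvester's identity, the Gram determinant of $v_1,\dots,v_i$ equals the determinant of the operator $I+\theta\sum_{l\le i}\phi_l\otimes\phi_l$ on $V$. Taking the quotient of two consecutive determinants and using \eqref{3-4}, we find
$$\operatorname{dist}\bigl(v_i,\operatorname{span}\{v_1,\dots,v_{i-1}\}\bigr)^2=1+\Lambda_i(y_i)=2,\qquad 2\le i\le m.$$
Let $r_1,\dots,r_m$ and $u$ be given by Lemma 2.2 (ii). Since $u\cdot e_i=r_i-t_i$, we have $r_i\ge2\sqrt k>2$ for all $i$. The component of $u$ in $V$ is $\theta^{1/2}\sum_i(r_i-t_i)\phi_i$, so
\begin{equation}\label{3-9}
\Bigl|\sum_i(r_i-t_i)f(y_i)\Bigr|\le\sqrt{2m}\,\theta^{-1/2}\|f\|_2 .
\end{equation}

Put $\nu_0=\sum_jw_j'\delta_{z_j}+\sum_ir_i\delta_{y_i}$. By \eqref{3-7}--\eqref{3-9}, the estimate \eqref{3-2} holds with $\nu_0$ in place of $\nu$ and with
$$\eta_0=(B+\sqrt{20kB})\,2^{-k/2}$$
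in place of $\eta$. Here $\eta_0\le6kB\,2^{-k/2}$, and $\eta_0<1$ by \eqref{2-1}. Taking $f=1$, we see that the mass of $\sigma+\nu_0$ differs from $N$ by at most $\eta_0$. Change $r_1$ by at most $\eta_0$ so that this mass becomes exactly $N$, and call the resulting measure $\nu$. All the other coefficients are integers, so the new $r_1$ is a positive integer. Thus $\nu$ is a configuration. Since $|f(y_1)|\le\sqrt B\|f\|_2$, the error is now at most $\eta_0(1+\sqrt B)\|f\|_2\le\eta\|f\|_2$, which is \eqref{3-2}.

Finally, $\nu\ge\sum_i\delta_{y_i}$ and $\theta^{-1}\|f\|_2^2\le\frac12\|f\|^2$. So \eqref{3-3} follows from \eqref{3-6}.
\end{proof}

\section{Proofs of the main results for equal weights}

Conditions (A), (B) and (C) enter the proof only through the following property. Let $D\ge1$ be an integer and let $T\ge1$. A path $\gamma:[0,1]\to K$ is called {\it $(D,T)$-regular} for $V$ if, for every interval $[t_0,t_0+\delta]\subset[0,1]$, there is a subspace $Y\subset V^*$ of dimension at most $D$ with the following property. For each $t\in[t_0,t_0+\delta]$ there is $\pi_t\in Y$ such that, for all $f\in V$,
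\begin{align}
|f(\gamma(t))-f(\gamma(t_0))|&\le T\delta^{1/D}\|f\|,\label{4-1}\\
|f(\gamma(t))-f(\gamma(t_0))-\pi_t(f)|&\le T\delta^2\|f\| .\label{4-2}
\end{align}
Only $\log T$ will matter, so crude bounds for $T$ are enough.

We use two lemmas. The first one supplies regular paths.

\begin{lem}
Assume one of {\rm (A)}, {\rm (B)}, {\rm (C)}. There are $D$ and $C_0$, independent of $n$, such that any two points of $K$ are joined by a path that is $(D,B_n^{C_0})$-regular for $\Pi_n$. In case {\rm (A)}, $D=1$ and $C_0$ depends only on $L$.
\end{lem}

\begin{proof}
By \eqref{2-2}, it suffices to bound $T$ by a fixed polynomial in $n$ and $B_n$.

Assume (A). Allowing degenerate segments, take a polygonal line with exactly $L$ segments. Traverse each of them in time $1/L$, using the parametrization $\tau\mapsto3\tau^2-2\tau^3$ of $[0,1]$. For $f\in V$, the function $f\circ\gamma$ is then continuously differentiable. On each of the $L$ time intervals it is a polynomial of degree at most $3n$, bounded by $\|f\|$. By Markov's inequality on an interval, its first and second derivatives there are bounded by $18n^2L\|f\|$ and $(18n^2L)^2\|f\|$. So we may take $D=1$, $T=(18n^2L)^2$ and $\pi_t(f)=(t-t_0)(f\circ\gamma)'(t_0)$.

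In cases (B) and (C), no nonzero polynomial vanishes on $K$. In case (B) this is because all its derivatives would vanish on $K$ too. In case (C) it is because $K$ has Hausdorff dimension at least $a>d-1$. Hence derivatives of elements of $V$ are well defined, and
$$M=\max\bigl\{\|\partial_ef\|:\ f\in V,\ \|f\|=1,\ |e|=1\bigr\}$$
is finite. For $x\in K$ and $v\in\R^d$, the term of order $j$ in the Taylor expansion of $f(x+v)$ satisfies
\begin{equation}\label{4-3}
\frac1{j!}\bigl|(v\cdot\nabla)^jf(x)\bigr|\le\frac{(M|v|)^j}{j!}\|f\| .
\end{equation}

Let $\gamma$ be a H\"older path with constants $\alpha$ and $H$. Put $q=\lceil2/\alpha\rceil$, $D=\binom{d+q}{d}$ and $\rho=MH\delta^\alpha$. If $\rho\le1$, let $\pi_t(f)$ be the sum of the Taylor terms of orders $1,\dots,q-1$, with $x=\gamma(t_0)$ and $v=\gamma(t)-\gamma(t_0)$. If $\rho>1$, let $\pi_t=0$. In both cases the $\pi_t$ span a space of dimension at most $D$, and the left sides of \eqref{4-1} and \eqref{4-2} are at most $2\rho\|f\|$ and $2\rho^q\|f\|$, respectively. Since $\alpha\ge1/D$ and $\alpha q\ge2$, the path is $(D,T)$-regular with $T=2(1+MH)^q$. This settles case (B).

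In case (C) we still have to bound $M$. Below, $C_1,C_2,\dots$ do not depend on $n$. Choose $f$ and $e$ with $\|f\|=1$ and $\|\partial_ef\|=M$, and set
$$E=\bigl\{x\in K:\ |\partial_ef(x)|\ge M/\sqrt{2B_n}\bigr\},\qquad r=\frac1{8M\sqrt{B_n}} .$$
By \eqref{1-1},
$$\frac{M^2}{B_n}\le\|\partial_ef\|_2^2\le\frac{M^2}{2B_n}+M^2\mu(E),$$
so $\mu(E)\ge1/(2B_n)$. Linear functions show that $M\ge1/\operatorname{diam}K$, whence $r\le\operatorname{diam}K$.

Let $E_r$ be the $r$-neighborhood of $E$ in $\R^d$. We have $\exp(Mr)-1\le1/(4\sqrt{B_n})$. Applying \eqref{4-3} to $f$ and to $\partial_ef$, we get
$$|f|\le2\quad\text{and}\quad|\partial_ef|\ge\frac{M}{3\sqrt{B_n}}\quad\text{on }E_r .$$
On a line parallel to $e$, the polynomial $f$ has at most $n$ intervals of monotonicity. So the integral of $|\partial_ef|$ over the part of the line where $|f|\le2$ is at most $4n$. By Fubini's theorem, the volume of $E_r$ is at most $C_1n\sqrt{B_n}/M=8C_1nB_nr$. Taking a maximal $r$-separated subset of $E$, we can therefore cover $E$ by at most $C_2nB_nr^{1-d}$ balls of radius $r$. Thus
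$$\frac1{2B_n}\le\mu(E)\le C_3nB_nr^{a-d+1}.$$
It follows that $M\le1/r\le(2C_3nB_n^2)^{1/(a-d+1)}$, as required.
\end{proof}

The second lemma shows that the oscillation of $f$ on a short regular arc is controlled by $D$ of its increments.

\begin{lem}
Let $\gamma$ be $(D,T)$-regular, let $\Gamma=\gamma([t_0,t_0+\delta])$, and let $a=\gamma(t_0)$. There are $b_1,\dots,b_D\in\Gamma$ such that, for all $x\in\Gamma$ and $f\in V$,
$$|f(x)-f(a)|\le2\sum_{l=1}^D|f(b_l)-f(a)|+(2D+1)T\delta^2\|f\| .$$
\end{lem}

\begin{proof}
By \eqref{4-2}, the functionals $\pi_t$ form a bounded set. Let $D'\le D$ be the dimension of their span. Choose $t_1,\dots,t_{D'}$ so that the absolute value of the determinant of $\pi_{t_1},\dots,\pi_{t_{D'}}$, in a fixed basis of this span, is at least half of its supremum. By Cramer's rule, each $\pi_t$ is a combination of these functionals with coefficients in $[-2,2]$. Put $b_l=\gamma(t_l)$ for $l\le D'$ and $b_l=a$ for $l>D'$. The claim follows by using \eqref{4-2} at $t$ and at each $t_l$.
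\end{proof}

We can now prove the main theorem. The use of Brouwer's theorem to obtain an exact design comes from [BRV] and [Ka], and the device of moving points along a path one at a time is Kane's.

\begin{proof}[Proof of Theorem 1.1]
Let $D$ and $T=B_n^{C_0}$ be as in Lemma 4.1. Set
$$\delta=2^{-\lfloor k/4\rfloor},\qquad P=3D+5 .$$
By \eqref{2-3} and \eqref{3-1}, we can choose $c=c(D,C_0)$ so that \eqref{1-4} implies \eqref{2-1} and
\begin{equation}\label{4-4}
2\eta\le\delta,\qquad 2BT\delta^{1/D}\le1,\qquad20(D+1)(2D+1)kBT\delta\le1 .
\end{equation}
The first of these inequalities also gives $\theta^{-1/2}\le\delta/2$.

We first select a family of short arcs. Fix $x_0\in K$, and put $V_0=\{f\in V:\ f(x_0)=0\}$. Join $x_0$ to each point of $K$ by a $(D,T)$-regular path, and cut each path into $1/\delta$ arcs whose parameter intervals have length $\delta$. From all these arcs we choose $\Gamma_1,\Gamma_2,\dots$ successively, for as long as possible, so that the functionals $\lambda_i(f)=f(b_i)-f(a_i)$ satisfy the hypothesis \eqref{2-4} of Lemma 2.1. Here $a_i$ and $b_i$ are the initial and final points of $\Gamma_i$. By that lemma, the process ends with $m\le10kB$ arcs. Since no further arc can be added, the endpoints $a,b$ of every arc in the collection satisfy
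$$|f(b)-f(a)|\le\theta^{-1/2}\|f\|_2+\sum_{i=1}^m|\lambda_i(f)|,\qquad f\in V.$$
Summing along a path from $x_0$ to a point where $|f|$ is maximal, and using $\theta^{-1/2}\le\delta/2$, we obtain
\begin{equation}\label{4-5}
\|f\|\le\frac2\delta\sum_{i=1}^m|\lambda_i(f)|,\qquad f\in V_0 .
\end{equation}

Let $b_{i1},\dots,b_{iD}\in\Gamma_i$ be given by Lemma 4.2, and let $b_{i0}=b_i$. Write
$$\Delta_{il}f=f(b_{il})-f(a_i),\qquad S_i(f)=\sum_{l=0}^D|\Delta_{il}f|,\qquad S(f)=\sum_{i=1}^mS_i(f).$$
By \eqref{4-5},
\begin{equation}\label{4-6}
\|f\|\le2\delta^{-1}S(f),\qquad f\in V_0 .
\end{equation}

Next, we place $P$ points at each end of each pair $(a_i,b_{il})$; that is, we set
$$\sigma=P\sum_{i=1}^m\sum_{l=0}^D\bigl(\delta_{a_i}+\delta_{b_{il}}\bigr).$$
Let $h\in V$ be nonnegative. By \eqref{4-1}, \eqref{2-2} and \eqref{4-4},
$$\max_{\Gamma_i}h\le\min\{h(a_i),h(b_i)\}+2T\delta^{1/D}\|h\|\le\min\{h(a_i),h(b_i)\}+\|h\|_1 .$$
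Summing over $i$ and using Lemma 2.1, we get
$$\int_Kh\,d\sigma\le40P(D+1)kB\int_Kh\,d\mu .$$
Put $C=120+40P(D+1)$, and let $N\ge Ck^{3/2}B$. Lemma 3.1 provides a configuration $\nu$ for which the functional
$$\mathcal E(f)=N\int_Kf\,d\mu-\int_Kf\,d(\sigma+\nu)$$
vanishes on constants and satisfies $|\mathcal E(f)|\le\eta\|f\|$. By \eqref{4-6} and \eqref{4-4},
\begin{equation}\label{4-7}
|\mathcal E(f)|\le S(f),\qquad f\in V_0 .
\end{equation}

We now cancel $\mathcal E$ by moving the points of $\sigma$. Let $\gamma_{il}:[0,1]\to\Gamma_i$ be a path from $a_i$ to $b_{il}$, and let $s=(s_{il})$ range over the cube $\Omega=[-P,P]^{m(D+1)}$. Write $s_{il}=q+\tau$, where $q\in\{-P,\dots,P-1\}$ and $\tau\in[0,1]$. Replace the term $P(\delta_{a_i}+\delta_{b_{il}})$ of $\sigma$ by
$$(P-q-1)\,\delta_{a_i}+\delta_{\gamma_{il}(\tau)}+(P+q)\,\delta_{b_{il}} .$$
If $s_{il}$ has two such decompositions, they give the same measure. Doing this for all $(i,l)$, we obtain a configuration $\sigma_s$ with the same mass as $\sigma$. The functional $F_s(f)=\int f\,d(\sigma_s-\sigma)$ depends continuously on $s$.

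The pair $(i,l)$ contributes $q\Delta_{il}f+f(\gamma_{il}(\tau))-f(a_i)$ to $F_s(f)$. By Lemma 4.2, this differs from $s_{il}\Delta_{il}f$ by at most $3S_i(f)+(2D+1)T\delta^2\|f\|$. Hence, for $f\in V_0$,
\begin{align}
\Bigl|F_s(f)-\sum_{i,l}s_{il}\Delta_{il}f\Bigr|&\le3(D+1)S(f)+m(D+1)(2D+1)T\delta^2\|f\|\notag\\
&\le(3D+4)S(f),\label{4-8}
\end{align}
where the last step uses $m\le10kB$, \eqref{4-6} and \eqref{4-4}.

Define $f_s\in V_0$ by $\langle f_s,f\rangle=\mathcal E(f)-F_s(f)$ for all $f\in V_0$. Consider the continuous map of $\Omega$ into itself that replaces each coordinate $s_{il}$ by the point of $[-P,P]$ nearest to $s_{il}+\Delta_{il}f_s$. By Brouwer's theorem it has a fixed point $s$. At this point $s_{il}=P\operatorname{sign}(\Delta_{il}f_s)$ whenever $\Delta_{il}f_s\ne0$, so that $\sum_{i,l}s_{il}\Delta_{il}f_s=PS(f_s)$. By \eqref{4-7} and \eqref{4-8},
$$\|f_s\|_2^2=\mathcal E(f_s)-F_s(f_s)\le\bigl(1-P+(3D+4)\bigr)S(f_s)=0 .$$
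Thus $\mathcal E=F_s$ on $V_0$. Both functionals vanish on constants, so they agree on $V$. In other words,
$$N\int_Kf\,d\mu=\int_Kf\,d(\sigma_s+\nu),\qquad f\in V.$$
Since $\sigma_s+\nu$ is a configuration of mass $N$, this is \eqref{1-2}.
\end{proof}

Both corollaries use the elementary lower bound
\begin{equation}\label{4-9}
\NN_{4n}\ge\frac{B_n^2}{B_{2n}},
\end{equation}
valid whenever $B_{2n}<\infty$. To see it, choose $f\in\Pi_n$ with $\|f\|=1$ and $\|f\|_2^2=1/B_n$. For any design $x_1,\dots,x_N$ of degree $4n$,
$$\frac1{B_{2n}}\le\int_Kf^4\,d\mu=\frac1N\sum_jf(x_j)^4\le\frac1N\Bigl(\sum_jf(x_j)^2\Bigr)^2=\frac N{B_n^2}.$$

\begin{proof}[Proof of Corollary 1.3]
Suppose that $B_n\le An^\beta$ for all $n\ge1$. If $C'$ is large enough, then $k=\lceil C'\log n\rceil$ satisfies $A(kn)^\beta\le e^{ck}$ for all $n\ge2$. Theorem 1.1 with this $k$ gives the first assertion. The lower bound in the second assertion follows from \eqref{4-9}, because $\NN_n$ is nondecreasing.
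\end{proof}

\begin{proof}[Proof of Corollary 1.4]
The inequality ``$\le$'' follows from Corollary 1.3. For the converse, suppose that $\NN_n\le An^\beta$ for all $n\ge1$. By \eqref{4-9},
$$\log B_n\le\tfrac12\log\NN_{4n}+\tfrac12\log B_{2n}.$$
Iterating $p$ times, we get
$$\log B_n\le\sum_{i=0}^{p-1}2^{-i-1}\log\bigl(A(2^{i+2}n)^\beta\bigr)+2^{-p}\log B_{2^pn}.$$
By the Bernstein--Markov property, the last term tends to $0$ as $p\to\infty$. Hence $\log B_n\le\beta\log n+O(1)$, and the corollary follows.
\end{proof}

\section{Concluding remarks}

\subsection{Designs for other function spaces}
Let $K$ be any connected compact Hausdorff space with a Borel probability measure $\mu$. Let $V$ be a finite-dimensional space of continuous real functions on $K$, with $1\in V$ and $\dim V\ge2$. Denote by $V^k$ the span of all products of $k$ elements of $V$, and by $B(V^k)$ the best constant in \eqref{1-1} for this space.

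\begin{thm}
For every $D\ge1$ there are $c,C>0$, depending only on $D$, with the following property. Suppose that any two points of $K$ are joined by a path that is $(D,T)$-regular for $V$, and that $T\,B(V^k)\le e^{ck}$. Then for every $N\ge Ck^{3/2}B(V^k)$ there are $x_1,\dots,x_N\in K$ such that \eqref{1-2} holds for all $f\in V$.
\end{thm}

\begin{proof}
Put $B=B(V^k)$. Apart from Lemma 4.1, the proof of Theorem 1.1 used polynomials only through the facts that $1\in V$, that $\dim V\ge2$, and that \eqref{1-1} holds with constant $B$ for $fh^{k-1}$ whenever $f,h\in V$. These facts remain true. The hypothesis gives \eqref{2-1} and \eqref{4-4} when $c=c(D)$ is small, so the same proof applies.
\end{proof}

For the same reason, Theorem 1.2 holds in this setting, with $B(V^k)$ in place of $B_{kn}$ and with no assumption on paths.

\subsection{The role of the hypotheses}
Connectedness cannot be dropped. Let $K=[-2,-1]\cup[1,2]$, and let $\mu$ be uniform on each interval, with $\mu([1,2])=1/\sqrt2$. Then $B_n=O(n^2)$. By the Bernstein--Walsh theorem, the indicator function of $[1,2]$ can be approximated on $K$ by $\Pi_n$ with error $O(e^{-bn})$ for some $b>0$. If a design of degree $n$ has $q$ of its $N$ nodes in $[1,2]$, it follows that $|q/N-1/\sqrt2|=O(e^{-bn})$. The left side is at least $1/(4N^2)$, so $\NN_n$ grows at least exponentially.

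Two questions are left open. We do not know whether the logarithmic factor in Corollary 1.3 can be removed. We also do not know whether Theorem 1.1, like Theorem 1.2, holds on every connected compact set.

\end{document}
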